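# Discrete uniqueness sets on the light cone: the Hedenmalm–Montes-Rodríguez theorem in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hedenmalm and Montes-Rodríguez found the exact condition under which a lattice-cross determines a solution of the Klein–Gordon equation in one space dimension. We treat the corresponding problem on the light cone in higher dimensions. In every odd space dimension $d\ge3$ we determine exactly which lattices, lifted to the cone, are uniqueness sets for finite-energy solutions that decay rapidly along the cone. This includes the critical case. In every dimension we prove a uniqueness theorem for irregular sets and Schwartz solutions, with the sharp constant. We also show that the analogous statements for Fourier transforms of absolutely continuous measures are false.

## 1. Introduction

Consider the equation $u_{tt}-\Delta u+u=0$ on $\mathbb R^{1+d}$. Other masses reduce to this one by scaling. With $\langle p\rangle=\sqrt{1+|p|^2}$, write
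$$u=u^++u^-,\qquad u^\pm(t,x)=\int_{\mathbb R^d}f_\pm(p)\,e^{i(p\cdot x\pm t\langle p\rangle)}\,dp .$$
We call $u$ an *$L^1$ solution* if $f_\pm\in L^1$, and a *Schwartz solution* if $f_\pm$ are Schwartz functions. A set is a *uniqueness set* for a class of solutions if only the zero solution in the class vanishes on it. The uniqueness sets for $L^1$ solutions are the sets that form a Heisenberg uniqueness pair with the mass hyperboloid.

### Known results

For $d=1$, in the null coordinates $a=(t+x)/2\pi$ and $b=(t-x)/2\pi$, an $L^1$ solution has the form
$$u=\int_{\mathbb R}\psi(s)\,e^{i\pi(as+b/s)}\,ds,\qquad\psi\in L^1. \tag{1}$$
Hedenmalm and Montes-Rodríguez [HM1] proved that the cross $(\alpha\mathbb Z\times\{0\})\cup(\{0\}\times\beta\mathbb Z)$ is a uniqueness set if and only if $\alpha\beta\le1$. They proved the one-sided $H^\infty$ version in [HM2]. For $\alpha\beta>1$ the defect is infinite [CHM].

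The paper [HM1] also asks about perturbed crosses. Radchenko and Ramos [RR], using ideas of Kulikov, Nazarov and Sodin [KNS], proved uniqueness in an $L^2$ class when every gap on the two axes is at most $\alpha$ and $\beta$ respectively, with $\alpha\beta<1$. They reach $\alpha\beta=1$ under more decay, and prove non-uniqueness under the opposite gap condition.

Hedenmalm [H, §8] posed the problem of finding small uniqueness sets on the light cone $\{|t|=|x|\}$ in higher dimensions. For quadrics in higher dimensions there are uniqueness results for unions of hyperplanes [GJ]. We know of no earlier discrete uniqueness set on the light cone for $d\ge2$.

### New results

The two *traces* of $u$ are
$$U(x)=u(|x|,x),\qquad V(x)=u(-|x|,x).$$
They are defined in $H^1(\mathbb R^d)$ for every finite-energy solution (§2). Let $\mathcal R$ be the space of functions $F$ with $\langle x\rangle^kF\in L^2$ for all $k$. We call a finite-energy solution *localized* if $U,V\in\mathcal R$. Schwartz solutions are localized.

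For sets $Z_\pm\subset\mathbb R^d$ and a full-rank lattice $L\subset\mathbb R^d$, put
$$\Lambda(Z_+,Z_-)=\{(|x|,x):x\in Z_+\}\cup\{(-|x|,x):x\in Z_-\},$$
$$L^*=\{v:\ v\cdot x\in2\pi\mathbb Z\text{ for all }x\in L\},\qquad \lambda(L)=\min_{v\in L^*\setminus\{0\}}|v|.$$

**Theorem A.** *Let $d\ge3$ be odd. The traces of a localized solution are continuous. For $\alpha,\beta>0$, the set $\Lambda(\alpha L,\beta L)$ is a uniqueness set for localized solutions if and only if $\lambda(L)\ge2\sqrt{\alpha\beta}$.*

For $L=\pi\mathbb Z^d$ the condition is again $\alpha\beta\le1$. The sparsest lattices for which $\Lambda(L,L)$ is a uniqueness set are dual to the densest lattice sphere packings. In physical space they are body-centred cubic.

A separated set $Z$ is *$R$-sampling* if $\|F\|_2^2\le C\sum_{z\in Z}|F(z)|^2$ for all $F\in L^2$ with spectrum in $\{|\xi|\le R\}$. Here $\hat F(\xi)=\int F(x)e^{-ix\cdot\xi}dx$.

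**Theorem B.** *Let $d\ge1$. If $Z_+$ and $Z_-$ are $R$-sampling for some $R>1$, then $\Lambda(Z_+,Z_-)$ is a uniqueness set for Schwartz solutions.*

**Theorem C.** *Let $d\ge1$ and $\alpha>\pi$, and suppose $\pi/\alpha\ne\cos(\pi/q)$ for all integers $q\ge3$. Then some nonzero Schwartz solution vanishes at every point of the light cone with $x_1\in\alpha\mathbb Z$.*

**Corollary.** *The following hold for Schwartz solutions.*

1. *In every dimension, $\Lambda(L,L)$ is a uniqueness set if $\lambda(L)>2$. It is not one if $\lambda(L)<2$ and $\lambda(L)$ is not of the form $2\cos(\pi/q)$.*
2. *In every dimension, $\Lambda(Z_+,Z_-)$ is a uniqueness set if $Z_+$ and $Z_-$ have covering radius less than $\pi/2$. The constant $\pi/2$ is sharp.*
3. *For $d=1$ and separated $A,B\subset\mathbb R$, the cross $(A\times\{0\})\cup(\{0\}\times B)$ in (1) is a uniqueness set if the lower Beurling densities satisfy $D^-(A)D^-(B)>1$. The constant $1$ is sharp.*

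*Proof.* By Parseval's identity, $L$ is $R$-sampling when $2R\le\lambda(L)$. By Beurling's theorems (see [OU]), a separated set is $R$-sampling if its covering radius is less than $\pi/2R$, or if $d=1$ and its lower density exceeds $R/\pi$.

In part 2, pass to separated subsets with nearly the same covering radius. In part 3, dilate $\psi$ so that both densities exceed $1$; the corresponding sets $Z_\pm$ then have lower density greater than $1/\pi$. Now apply Theorem B.

The negative statements follow from Theorem C. For part 1, rotate so that $L\subset\{x_1\in 2\pi\lambda(L)^{-1}\mathbb Z\}$. ∎

Part 3 replaces the gap condition of [RR] by a density condition, for a smaller class of solutions. The last theorem shows that Theorems A and B are false for $L^1$ solutions.

**Theorem D.** *(a) If $d\ge3$ is odd, no separated subset of the light cone is a uniqueness set for $L^1$ solutions.*

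*(b) Let $d\ge1$, let $X_j\to\infty$ be points of the cone, and let $\varepsilon_j>0$. There are points $X_j'$ of the cone with $|X_j'-X_j|<\varepsilon_j$ that do not form a uniqueness set for $L^1$ solutions.*

By (b), the theorem of [HM1] in its original class is destroyed by arbitrarily small perturbations.

Some lattice cases remain undecided. In the Schwartz class these are the values $\lambda(L)=2\cos(\pi/q)$ and, for even $d$, the value $\lambda(L)=2$.

### Method

The Fourier transforms of the two traces are related by inversion in the unit sphere. High frequencies on one half of the cone are therefore low frequencies on the other, while vanishing on a sampling set controls low frequencies by high ones.

For $d=1$ the inversion is the substitution $s\mapsto-1/s$ of [HM1]; see also [Bu, RR]. A closely related operator occurs in the minimal representation of the conformal group [KM]. The use of periodization and of Poisson kernels as counterexamples comes from [HM1]. The ideas of upgrading decay by sampling inequalities and of building counterexamples by iterated correction come from [KNS].

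## 2. The traces and the inversion

Put
$$J\xi=-\xi/|\xi|^2,\qquad \mathcal Kg(\xi)=|\xi|^{-d-1}g(J\xi),\qquad\kappa=i^{d-1}.$$
Then $\mathcal K^2=I$, and a change of variables gives
$$\big\||\xi|^\sigma\mathcal Kg\big\|_2=\big\||\xi|^{1-\sigma}g\big\|_2. \tag{2}$$
For $\zeta=(\xi,y)\in\mathbb R^{d+1}$ write $\zeta^*=(-\xi,y)/|\zeta|^2$. The energy is $\mathcal E(u)=\int(|u_t|^2+|\nabla u|^2+|u|^2)\,dx$.

**Lemma 1.** *Let $u$ be a Schwartz solution, and let $U^\pm,V^\pm$ be the traces of $u^\pm$.*

*(a) These traces decay rapidly, and $\mathcal E(u)=\|U\|_{H^1}^2=\|V\|_{H^1}^2$.*

*(b) For each unit vector $\omega$ and all $r\in\mathbb R$,*
$$u^\pm(r,r\omega)=\int\psi^\pm_\omega(s)e^{irs}ds,$$
*where $\psi_\omega^\pm$ is a Schwartz function supported in $\pm[0,\infty)$.*

*(c) $\mathcal K\hat U^\pm=\kappa^{\pm1}\hat V^\pm$.*

*Proof.* (a) For $|x|\ge|t|$, the $p$-gradient of $p\cdot x\pm t\langle p\rangle$ has length at least $|x|/(2\langle p\rangle^2)$. Integration by parts shows that $u^\pm$ and their derivatives decay rapidly in this region. The energy in the ball $|x|<T$ at time $T$ equals the flux through the cone, which is $\int_{|x|<T}(|\nabla U|^2+|U|^2)\,dx$. Let $T\to\infty$. The same argument applies to $V$.

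(b) Use the coordinates $s=\langle p\rangle+p\cdot\omega>0$ and $p_\perp\in\omega^\perp$. Then
$$2\langle p\rangle=s+\langle p_\perp\rangle^2/s,\qquad dp=s^{-1}\langle p\rangle\,ds\,dp_\perp.$$
So $\psi_\omega^+(s)=s^{-1}\int\langle p\rangle f_+\,dp_\perp$ and all its derivatives decay faster than any power of $s+1/s$. The other sign is similar.

(c) Let $d\ge2$. For $y\ge0$ put $W_F(\zeta)=\int F(x)e^{-ix\cdot\xi-y|x|}\,dx/|x|$. For $\operatorname{Re}a>0$,
$$\int e^{-a|x|-ix\cdot\eta}\frac{dx}{|x|}=c_d\,(a^2+|\eta|^2)^{-(d-1)/2},$$
with the principal branch. Hence, for $y>0$,
$$W_{U^+}=c_d\int f_+\,q^{-(d-1)/2}dp,\qquad W_{V^+}=c_d\int f_+\,\bar q^{\,-(d-1)/2}dp,$$
where $q(\zeta)=|\zeta|^2-1-2\xi\cdot p-2iy\langle p\rangle$. We have $\operatorname{Im}q<0$ and $q(\zeta^*)=e^{-i\pi}\,\overline{q(\zeta)}/|\zeta|^2$. Therefore
$$W_{U^+}(\zeta^*)=\kappa|\zeta|^{d-1}W_{V^+}(\zeta).$$
By (a), both sides are $C^1$ up to $y=0$ for $\xi\ne0$. Differentiating in $y$ at $y=0$ gives the claim. For $u^-$, interchange $q$ and $\bar q$.

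For $d=1$, subtract $F(0)e^{-|x|}/|x|$ from the integrand of $W_F$. The kernel becomes $-\log q$. The identity acquires a term proportional to $i\pi+\log|\zeta|^2$, whose $y$-derivative vanishes at $y=0$. ∎

By (a) and density, $u\mapsto U$ and $u\mapsto V$ extend to isometries from the finite-energy solutions into $H^1$. For odd $d$ we have $\kappa=\pm1$, so (c) and (2) give
$$\hat V=\kappa\,\mathcal K\hat U\qquad(d\text{ odd}) \tag{3}$$
for every finite-energy solution.

Write $r=|x|$. By the chain rule, the future traces $U_j$ of the derivatives $\partial_t^ju$ of a smooth solution satisfy
$$\Big(2\partial_r+\frac{d-1}r\Big)U_{j+1}=(\Delta-1)U_j. \tag{4}$$

**Lemma 2.** *For $d\ge3$, every $U\in H^1$ is the future trace of a finite-energy solution.*

*Proof.* The range of the trace map is closed, so it suffices to treat $U\in C_c^\infty(\mathbb R^d\setminus\{0\})$. Solve (4) successively, with $U_0=U$ and all $U_j$ vanishing near $0$. Borel's lemma gives a smooth $w$ with trace $U$ such that $G=w_{tt}-\Delta w+w$ vanishes to infinite order on $t=|x|$. Subtract the retarded solution with source $1_{t\ge|x|}G$. This gives a solution in $t\ge|x|$ with trace $U$.

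Its energy in $|x|<T$ at time $T\ge1$ is at most $\|U\|^2_{H^1}$. Extend these Cauchy data to $\mathbb R^d$ with energy bounded uniformly in $T$. The resulting solutions have traces that are bounded in $H^1$ and equal to $U$ on $|x|<T$. So $U$ lies in the weak closure of the range, which is the range itself. ∎

Let $[h]_k(\xi)$ be the norm of the multilinear form $D^kh(\xi)/k!$. By Banach's theorem on symmetric multilinear forms on Euclidean space, it equals $\sup_{|e|=1}|\partial_e^kh(\xi)|/k!$.

**Lemma 3.** *For smooth $h$ and $\rho=|\xi|>0$,*
$$[\mathcal Kh]_k(\xi)\le\sum_{j=0}^k\binom{k+d}{k-j}\rho^{-d-1-k-j}\,[h]_j(J\xi).$$

*Proof.* Identify a plane containing $\xi$ and the unit vector $e$ with $\mathbb C$, so that $Jz=-1/\bar z$. The $n$th Taylor coefficient of $t\mapsto J(\xi+te)$ has length $\rho^{-n-1}$. The series of $|\xi+te|^{-d-1}$ is a product of two binomial series and is majorized by $(\rho-t)^{-d-1}$. Thus the formal Taylor series of $\mathcal Kh(\xi+te)$ is majorized by
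$$\sum_j[h]_j(J\xi)\,(\rho-t)^{-d-1}\Big(\frac t{\rho(\rho-t)}\Big)^j.$$
Take the coefficient of $t^k$. ∎

## 3. Proof of Theorem A

If $u$ is localized, then $\hat U$ and $\hat V$ are smooth with bounded derivatives. By (3) and Lemma 3, they and all their derivatives are $O(|\xi|^{-d-1})$. In particular $U$ and $V$ are continuous.

By Lemma 2 and (3), $U(cx)$ is the future trace of a localized solution whose past trace is a nonzero multiple of $V(x/c)$. Taking $c=\sqrt{\alpha/\beta}$ and renaming the lattice, we may assume $\alpha=\beta=1$.

**Necessity.** Suppose $v\in L^*$ and $0<|v|<2$. Put
$$U(x)=e^{-b|x|}\sin(v\cdot x/2),\qquad b=\sqrt{1-|v|^2/4}.$$
Then $\hat U$ is a multiple of $P_v-P_{-v}$, where $P_v(\xi)=(1-v\cdot\xi+|\xi|^2)^{-(d+1)/2}$. Since $\mathcal KP_v=P_{-v}$, the solution given by Lemma 2 has $V=-\kappa U$. It is localized and vanishes on $\Lambda(L,L)$.

**Sufficiency.** Let $\lambda(L)\ge2$, and let $U$ and $V$ vanish on $L$. By Poisson summation and (3), for $\epsilon=\pm1$ the smooth function $g=\hat U+\epsilon\mathcal K\hat U$ satisfies
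$$\mathcal Kg=\epsilon g,\qquad\sum_{v\in L^*}g(\xi+v)=0. \tag{5}$$
The series may be differentiated termwise. It suffices to show that $g=0$. Suppose $g\ne0$; then $g$ does not vanish identically in the unit ball.

*Step 1: $g$ is real analytic in the open unit ball.* Put $\tau=1-|\xi|$ and
$$m_k=\max_{|\xi|\le1}(\tau/2)^k[g]_k(\xi),\qquad M_k=\max_{j\le k}m_j>0.$$
If $|\eta|=\rho>1$, then $1-|J\eta|=(\rho-1)/\rho$. Lemma 3 and the binomial theorem give
$$[g]_k(\eta)\le M_k\rho^{-d-1-k}\sum_{j\le k}\binom{k+d}{k-j}\Big(\frac2{\rho-1}\Big)^j\le\frac{M_k}\rho\Big(\frac2{\rho-1}\Big)^k\Big(\frac{\rho+1}{2\rho}\Big)^{k+d}.$$
For $|\xi|<1$ and $v\in L^*\setminus\{0\}$ we have $\rho_v:=|\xi+v|\ge1+\tau$. By (5),
$$(\tau/2)^k[g]_k(\xi)\le M_k\sum_{v\ne0}\frac1{\rho_v}\Big(\frac\tau{\rho_v-1}\Big)^k\Big(\frac{\rho_v+1}{2\rho_v}\Big)^{k+d}.$$

At most one $v\ne0$ has $\rho_v<6/5$. Indeed, two such vectors would give
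$$12\le|v|^2+|v'|^2+|v-v'|^2\le3(|\xi|^2+\rho_v^2+\rho_{v'}^2)<12 .$$
The term of that vector is at most $1/(1+\tau)\le1-\tau/2$. For $k\ge d$, the other terms add up to at most
$$\tau\,(11/12)^k\sum_{\rho_v\ge6/5}\rho_v^{-1}(\rho_v-1)^{-d}\le C\tau\,(11/12)^k.$$
So for all large $k$ the whole sum is less than $1$ at every point of the open ball. The maximum defining $m_k$ is attained in the open ball. Hence $m_k<M_k$, which means $M_k=M_{k-1}$. We conclude that
$$[g]_k(\xi)\le M\,(2/\tau)^k\qquad(|\xi|<1,\ k\ge0). \tag{6}$$

*Step 2: harmonic extension to the unit ball of $\mathbb R^{d+1}$.* We seek a harmonic function with $H(\xi,0)=0$ and $\partial_yH(\xi,0)=g(\xi)$. Such a function is unique on any connected open set that meets $y=0$. By (6), the series
$$H(\xi,y)=\sum_{n\ge0}\frac{(-1)^ny^{2n+1}}{(2n+1)!}\Delta^ng(\xi)$$
provides it for $|y|<\tau/(2\sqrt d)$.

The Kelvin transform $H^\dagger(\zeta)=|\zeta|^{1-d}H(\zeta^*)$ preserves harmonicity and replaces the Cauchy data $(0,g)$ by $(0,\mathcal Kg)$. Since $H=O(|y|)$ near $0$, we have $H^\dagger=O(|y||\zeta|^{-d-1})$ at infinity.

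Fix $N$, and for $n\ge2$ consider the convex sets
$$\Omega_n=\{\zeta:\ |\zeta|<1-1/n,\ \ n|y|<N(1-|\zeta|^2)\}.$$
For $n\ge4\sqrt d\,N$, the function $H$ is already defined on $\Omega_n$. For $|\zeta|<1$ and $v\in L^*\setminus\{0\}$,
$$|\zeta+v|\ge2-|\zeta|,\qquad|\zeta+v|^2-1\ge(2-|\zeta|)(1-|\zeta|^2).$$
It follows that $\zeta\in\Omega_n$ implies $(\zeta+v)^*\in\Omega_{n+1}$.

Thus, if $H$ exists on $\Omega_{n+1}$, the series $-\epsilon\sum_{v\ne0}H^\dagger(\zeta+v)$ is harmonic on $\Omega_n$. By (5) it has Cauchy data $(0,g)$. Descending induction gives $H$ on every $\Omega_n$. Letting $N\to\infty$ gives $H$ on $|\zeta|<1$.

*Step 3: extension to the complement of a finite set.* Define $H=\epsilon H^\dagger$ on $|\zeta|>1$. Let
$$E=\{v/2:\ v\in L^*,\ |v|=2\}.$$
The series $-\sum_{v\ne0}H(\zeta+v)$ is harmonic, with Cauchy data $(0,g)$, outside the closed unit balls centred at the nonzero points of $L^*$. This domain contains $\{|\zeta|\le1\}\setminus E$.

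The part of this domain in $|\zeta|>1$ is connected and meets $y=0$. Indeed, each of its points can be moved vertically to $|y|>1$, and the balls do not cover $\mathbb R^d$. So the series agrees with $H$ on both sides of the unit sphere.

Thus $H$ is harmonic on $\mathbb R^{d+1}\setminus E$ and tends to $0$ at infinity. Away from the singular points it satisfies
$$H=\epsilon H^\dagger,\qquad\sum_{v\in L^*}H(\zeta+v)=0. \tag{7}$$
If $\lambda(L)>2$, then $E$ is empty, and Liouville's theorem gives $g=0$.

*Step 4: the critical case.* Decompose $H$ into principal parts, $H=\sum_{a\in E}H_a$, where $H_a$ is harmonic off $a$ and vanishes at infinity. This decomposition is unique. Since $H_a=O(|\zeta|^{1-d})$, the function $H_a^\dagger$ is harmonic off $-a$, and it vanishes at infinity. Hence $H_{-a}=\epsilon H_a^\dagger$.

Only the terms $v=0$ and $v=-2a$ of the series in (7) can be singular at $a$. So $H_a(\zeta)+H_{-a}(\zeta-2a)$ is entire and vanishes at infinity, hence is zero. For $g_a=\partial_yH_a(\cdot,0)$ this gives
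$$g_a(\xi)=-\epsilon\,|\xi'|^{d+1}g_a(\xi'),\qquad\xi'=J(\xi-2a).$$
The function $g_a$ is bounded on the unit ball, because $g_a=g-\sum_{b\ne a}g_b$ near $a$. Also, $|\xi|\le1-1/n$ implies $|\xi'|\le1-1/(n+1)$. Iterating, we get
$$|g_a(\xi)|\le C\prod_{i>n}(1-1/i)^{d+1}=0\qquad(|\xi|\le1-1/n).$$
So $g=\sum_a g_a$ vanishes in the unit ball, a contradiction. ∎

## 4. Proof of Theorem B

We show that the traces decay exponentially, and then apply Lemma 1(b).

Fix $1<R_1<R_2<R$ and a smooth $\chi$ that equals $0$ for $|\xi|\le R_1$ and $1$ for $|\xi|\ge R_2$. Fix $\delta>0$ with $\theta:=(1+\delta)/R_1<1$. Put $\sigma=0$ for odd $d$ and $\sigma=1/2$ for even $d$, and write $\|F\|_*=\|\langle x\rangle^\sigma F\|_2$. Constants below do not depend on $j$ or $k$.

*Step 1: high frequencies control low frequencies.* If $F\in\mathcal R$ is continuous and vanishes on an $R$-sampling set $Z$, then
$$\|F\|_*\le C\sum_{|\gamma|\le d}\|\partial^\gamma\chi(D)F\|_*. \tag{8}$$
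To see this, put $F_1=\chi(D)F$ and $F_0=F-F_1$. Let $\phi\ne0$ be a Schwartz function with spectrum in $|\xi|\le R-R_2$. Apply the sampling inequality to $F_0\,\phi(\cdot-y)$ and integrate against $\langle y\rangle^{2\sigma}dy$. This gives
$$\|F_0\|_*^2\le C\sum_{z\in Z}\langle z\rangle^{2\sigma}|F_0(z)|^2.$$
Since $F_0=-F_1$ on $Z$, Sobolev's inequality on disjoint balls around the points of $Z$ yields (8).

*Step 2: the inversion gains a factor $\theta^k$.* Let $k\ge d$, $|e|=1$ and $|\gamma|\le d$. For $G\in\mathcal R$ define $TG$ and the weight $w_k$ by
$$\widehat{TG}=\xi^\gamma\chi(\xi)\,\frac{\delta^k}{k!}\,\partial_e^k\mathcal K\hat G,\qquad w_k(x)=\sum_{j\le k}\frac{(\delta|x|)^j}{j!}.$$
We claim that
$$\|TG\|_*\le Ck^2\theta^k\|w_kG\|_*. \tag{9}$$
Since $\binom{k+d}{k-j}\delta^{k-j}\le(1+\delta)^{k+d}$, Lemma 3 gives, for $\rho=|\xi|\ge R_1$,
$$\rho^d\delta^k[\mathcal K\hat G]_k(\xi)\le C\theta^k\rho^{-d}\sum_{j\le k}\delta^j[\hat G]_j(J\xi).$$
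The map $h\mapsto\rho^{-d}\,h\circ J$ is an isometry of $L^2$. Plancherel's theorem gives $\|[\hat G]_j\|_2\le C\||x|^jG\|_2/j!$. Hence
$$\|TG\|_2\le Ck\theta^k\|w_kG\|_2.$$
Differentiate $\widehat{TG}$ once, use the same bound with $k+1$, and note that $w_{k+1}\le C\langle x\rangle w_k$. This gives
$$\|\langle x\rangle TG\|_2\le Ck^2\theta^k\|\langle x\rangle w_kG\|_2.$$
Interpolation between these weighted $L^2$ estimates proves (9).

*Step 3: exponential decay.* Let $u$ be a Schwartz solution vanishing on $\Lambda(Z_+,Z_-)$. Put
$$b_k(F)=\|(\delta|x|)^kF\|_*/k!,\qquad B_k=b_k(U)+b_k(V)<\infty.$$
The number $m=j+\sigma+(d-1)/2$ is an integer, and
$$\int|x|^{2j+2\sigma}(|U|^2+|V|^2)\,dx=\int_{S^{d-1}}\int_{\mathbb R}|r^mu(r,r\omega)|^2\,dr\,d\omega.$$
The same identity holds for $u^\pm$. By Lemma 1(b), the functions $r^mu^+(r,r\omega)$ and $r^mu^-(r,r\omega)$ are orthogonal in $L^2(\mathbb R)$. Estimating the region $|x|\le1$ trivially, we obtain
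$$b_j(U^\pm)+b_j(V^\pm)\le C(1+B_j). \tag{10}$$

Apply (8) to $F=(\delta\,e\cdot x)^kU/k!$. Since $\hat U=\sum_\pm\kappa^{\pm1}\mathcal K\hat V^\pm$, estimates (9) and (10) give
$$\|F\|_*\le Ck^3\theta^k\big(1+\max_{j\le k}B_j\big).$$
Sum over a fixed finite set of unit vectors $e$ such that $\max_e|e\cdot x|\ge\theta^{1/2}|x|$ for all $x$. Do the same for $V$. The result is
$$B_k\le Ck^3\theta^{k/2}\big(1+\max_{j\le k}B_j\big).$$
The coefficient tends to $0$, so the sequence $B_k$ is bounded. Summing the exponential series shows that $e^{\delta|x|/2}U$ and $e^{\delta|x|/2}V$ belong to $L^2$.

*Step 4: conclusion.* For almost every $\omega$, the function $e^{\delta|r|/2}u(r,r\omega)$ is in $L^2(\mathbb R)$. So $\psi_\omega^++\psi_\omega^-$ is real analytic. By Lemma 1(b) it vanishes to infinite order at $0$, hence identically. Thus $U=0$, and $u=0$ by Lemma 1(a). ∎

## 5. Proof of Theorem C

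The prescribed zero set is invariant under the Lorentz transformations that fix $x_1$. Separation of variables leads to one-dimensional problems depending on a spectral parameter $\nu$. We solve these with entire dependence on $\nu$, which makes the superposition a Schwartz solution.

Put $\ell=2\pi/\alpha<2$ and $\mu(s)=(s+1/s)/2$. For $d\ge2$ let
$$a_\nu(z)=\sqrt{2w/\pi}\;e^wK_{i\nu}(w),\qquad w=-iz,$$
where $K$ is the Macdonald function. This is even and entire in $\nu$. For $d=1$ let $a_\nu=1$.

Let $\mathcal A$ be the space of compactly supported functions on $(0,\infty)$ with $\psi(s)=-s^{-2}\psi(1/s)$. For $j\ge1$ define
$$(R_\nu\psi)_j=\int_0^\infty\psi(s)\Big[e^{i\alpha js}a_\nu(\alpha j\mu(s))-\kappa^{-1}e^{-i\alpha js}a_\nu(-\alpha j\mu(s))\Big]ds.$$
Let $R_*$ be the same operator with $a_\nu$ replaced by $1$. Let $h^k$ be the space of sequences with norm $\|(j^kc_j)\|_{\ell^2}$. We call a matrix *smoothing* if its entries are $O((j+j')^{-M})$ for every $M$.

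**Lemma 4.** *For every $\sigma\in\mathbb R$ there are real numbers $s_0,\dots,s_N$ such that*
$$s_0\equiv\sigma,\qquad s_{i+1}\equiv-1/s_i\pmod\ell,\qquad0<|s_0\cdots s_{N-1}|<1/2.$$

*Proof.* Such chains can be concatenated. So it suffices to make the product at most a fixed constant less than $1$. If $\sigma\notin\ell\mathbb Z$, take $N=1$ and $0<|s_0|\le\ell/2$.

If $\sigma\in\ell\mathbb Z$, write $\ell=2\cos\vartheta$ with $0<\vartheta<\pi/2$. By hypothesis there is an integer $q\ge2$ with $q\vartheta<\pi<(q+1)\vartheta$. Take $N=q-1$ and $s_i=\sin((i+2)\vartheta)/\sin((i+1)\vartheta)$. Then $s_0=\ell$ and $s_{i+1}=\ell-1/s_i$. The product is $\sin(q\vartheta)/\sin\vartheta\in(0,1)$. ∎

**Lemma 5.** *There are an integer $k_0$, a compact set $Y\subset(0,\infty)$ and a linear operator $Q$ with the following properties. Its values lie in $\mathcal A$ and are supported in $Y$. For every integer $k\ge k_0$, the maps $Q:h^k\to H^k$ and $R_*Q-I:h^k\to h^{k+1}$ are bounded.*

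*Proof.* Keep the multiples of $\ell$ in a chain fixed. Then the $s_i$ become smooth increasing functions of $\sigma$ on a small interval, and $s_N'=(s_0\cdots s_{N-1})^{-2}>4$. Cover $\mathbb R/\ell\mathbb Z$ by finitely many such intervals $\mathcal I$. Choose $\chi_{\mathcal I}\in C_c^\infty(\mathcal I)$ whose $\ell$-periodizations sum to $1$. On each interval put
$$\epsilon_0=1,\qquad\epsilon_{i+1}=-\epsilon_i\kappa^{-\operatorname{sgn}s_i}.$$

For a sequence $c$ let $c^\flat(\sigma)=\ell^{-1}\sum_{j\ge1}c_je^{-i\alpha j\sigma}$. Define $\varphi$ on $\mathbb R\setminus\{0\}$ as a finite sum of push-forwards:
$$\varphi(s)\,ds=\sum_{\mathcal I}\sum_{i<N}\epsilon_i\,(s_i)_*\big(\chi_{\mathcal I}\,c^\flat\,d\sigma\big).$$
For $s>0$ put
$$\varphi_1(s)=\varphi(s)-\kappa\varphi(-s),\qquad Q_0c(s)=\varphi_1(s)-s^{-2}\varphi_1(1/s).$$
Then $Q_0:h^k\to H^k$ is bounded, and its values lie in $\mathcal A$ and have support in a fixed compact set. With $\tau=\alpha j$, changes of variables give
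$$(R_*Q_0c)_j=\int_{\mathbb R}\varphi\,\big[e^{i\tau s}+\kappa^{-\operatorname{sgn}s}e^{-i\tau/s}\big]ds-\int_{\mathbb R}\varphi\,\big[\kappa^{-\operatorname{sgn}s}e^{-i\tau s}+e^{i\tau/s}\big]ds.$$

The second integral is smoothing in $c$, by integration by parts. Indeed, its phases $-js_i(\sigma)-j'\sigma$ and $j/s_i(\sigma)-j'\sigma$ have derivatives of size comparable to $j+j'$. The first integral telescopes to $c_j-(Tc)_j$, where
$$(Tc)_j=\sum_{\mathcal I}\epsilon_N\int\chi_{\mathcal I}(\sigma)\,c^\flat(\sigma)\,e^{i\alpha js_N(\sigma)}d\sigma.$$

The operator $T$ is bounded on $h^0$. Since $s_N'>4$, its entries with $j'<2j$ form a smoothing matrix. Let $\Pi_n$ be the projection onto $2^n\le j<2^{n+1}$, and put $T'=\sum_{n<n'}\Pi_nT\Pi_{n'}$. Then $T-T'$ is smoothing.

In the equivalent norm $(\sum_n4^{nk}\|\Pi_nc\|_2^2)^{1/2}$ on $h^k$, the norm of $T'$ is at most $\|T\|_{h^0\to h^0}\sum_{m\ge1}2^{-mk}$. This is less than $1$ for all $k\ge k_0$ if $k_0$ is large. Take $Q=Q_0(I-T')^{-1}$. ∎

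**Lemma 6.** *There is an even entire family of smooth functions $\psi_\nu\in\mathcal A$, not identically zero and supported in a fixed compact set, such that*
$$R_\nu\psi_\nu=0,\qquad\|\psi_\nu\|_{H^k}\le\exp\big(C_k(1+|\nu|^4)\big)\quad\text{for every }k.$$

*Proof.* Put $b=1+|\nu|^2$. Olver's error bound for complex order [DLMF, §10.40(iii)] gives
$$|a_\nu(z)-1|\le C(b/|z|)\,e^{Cb/|z|}\qquad(|\arg(-iz)|\le\pi). \tag{11}$$
By Cauchy's estimates, the amplitudes $a_\nu(\pm\alpha j\mu(s))-1$ have $C^n$ norm at most $C_n(b/j)e^{Cb/j}$ on each compact subset of $(0,\infty)$.

For $\psi$ supported in a fixed compact set,
$$\sum_jj^{2k}|\hat\psi(\pm\alpha j+\eta)|^2\le C_k\langle\eta\rangle^{2k}\|\psi\|_{H^k}^2.$$
Multiply the amplitudes by a cutoff and expand them in Fourier integrals. It follows that the rows $j\ge n$ of $R_\nu-R_*$ have norm at most $C_k\,b\,e^{Cb/n}$ from $H^k$ to $h^{k+1}$.

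Thus $S_\nu=R_\nu Q-I$ is even and entire, with norm at most $C_ke^{Cb}$ from $h^k$ to $h^{k+1}$. On $h^{k_0}$ its singular values satisfy $\mathsf s_n\le e^{Cb}$ for all $n$, and $\mathsf s_n\le Cb/n$ for $n\ge b$.

Let $P$ be the projection onto $j\ge j_0$, and put $A_\nu=PS_\nu P$ on $Ph^{k_0}$. Choose $j_0$ so that $\|A_0\|<1$. The family $A_\nu^2$ is trace class, so we may define
$$D(\nu)=\det(I-A_\nu^2),\qquad G_\nu=(I-A_\nu)\,D(\nu)\,(I-A_\nu^2)^{-1}.$$
Both are even and entire, $D(0)\ne0$, and $(I+A_\nu)G_\nu=D(\nu)I$.

For a trace class operator $B$, both $|\det(I-B)|$ and $\|\det(I-B)(I-B)^{-1}\|$ are at most $\prod_n(1+\mathsf s_n(B))$ [GK, Chapters IV–V]. Since $\mathsf s_{2n-1}(A^2)\le\mathsf s_n(A)^2$, we obtain
$$|D(\nu)|+\|G_\nu\|\le e^{Cb^2}.$$

For a smooth $\phi\in\mathcal A$ with support disjoint from $Y$, put
$$c_\nu=G_\nu PR_\nu\phi,\qquad\phi_\nu=D(\nu)\phi-Qc_\nu.$$
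Then $PR_\nu\phi_\nu=0$. The identity $c_\nu=D(\nu)PR_\nu\phi-A_\nu c_\nu$ shows, by induction on $k$, that $c_\nu$ is entire in every $h^k$, with norm at most $e^{C_kb^2}$.

The $j_0-1$ conditions with $j<j_0$ remain. Start from $j_0$ linearly independent functions $\phi$. The even entire functions bounded by $e^{Cb^2}$ for some $C$ form an integral domain. Hence a nontrivial combination $\psi_\nu$ of the corresponding $\phi_\nu$, with coefficients in this domain, satisfies the remaining conditions. Its restriction to the complement of $Y$ is not identically zero. ∎

*Proof of Theorem C.* Put $n=d-1$ and
$$f_\nu(\theta)=e^{-\nu^6}(\cosh\theta)^{n/2}e^\theta\psi_\nu(e^\theta).$$
This is odd, smooth and compactly supported in $\theta$. It is even and entire in $\nu$, and decays rapidly in every horizontal strip, together with all its $\theta$-derivatives.

If $d=1$, fix $\nu$ with $f_\nu\ne0$ and take $u=\int f_\nu(\theta)\cos(t\cosh\theta)\sin(x\sinh\theta)\,d\theta$. This vanishes at the origin. Its value at $|t|=|x|=\alpha j$ is a multiple of $(R_\nu\psi_\nu)_j=0$.

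Let $d\ge2$. Let $\mathbb H=\{w=(w_0,w')\in\mathbb R^{1+n}:w_0=\langle w'\rangle\}$ be hyperbolic space, with measure $dw=dw'/w_0$. The spherical transform of a radial function $F(w_0)$ is
$$\tilde F(\nu)=\int_{\mathbb R}e^{i\nu\rho}\int_{\mathbb R^{n-1}}F\big(\cosh\rho+|y|^2/2\big)\,dy\,d\rho.$$
It turns convolutions into products and satisfies a Plancherel formula with polynomially bounded density [He, Chapter IV].

The inner integral is an automorphism of the Schwartz space on $[1,\infty)$, since its square is a constant times an $(n-1)$-fold primitive. By the Paley–Wiener theorem, $f_\nu(\theta)$ is therefore the spherical transform of a Schwartz function $F(\theta,w_0)$, which is odd and compactly supported in $\theta$. With $x=(x_1,x')$, define
$$u(t,x)=\int_{\mathbb R}\int_{\mathbb H}F(\theta,w_0)\cos\big((tw_0-x'\cdot w')\cosh\theta\big)\sin(x_1\sinh\theta)\,dw\,d\theta.$$
The substitution $p=(\sinh\theta,w'\cosh\theta)$ gives $\langle p\rangle=w_0\cosh\theta$ and shows that $u$ is a nonzero Schwartz solution.

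This solution is even in $t$ and odd in $x_1$. So it suffices to show that it vanishes when $x_1=\tau=\alpha j>0$ and $(t,x')=\tau\tilde w$ with $\tilde w\in\mathbb H$.

As a function of $\tilde w$, the inner integral is the convolution of $F(\theta,\cdot)$ with $\cos(\tau w_0\cosh\theta)$. Multiply this kernel by $e^{-\varepsilon w_0}$, and call the resulting double integral $u_\varepsilon(\tilde w)$. Then $u_\varepsilon\to u$ pointwise as $\varepsilon\to0$.

For $\operatorname{Im}z>0$, the spherical transform of $e^{izw_0}$ is
$$k_\nu(z)=2\Big(\frac{2\pi}{-iz}\Big)^{(n-1)/2}K_{i\nu}(-iz)=\Big(\frac{2\pi}{-iz}\Big)^{n/2}e^{iz}a_\nu(z).$$
Since $f_\nu$ is odd, the transform of $2u_\varepsilon$ converges to
$$\sum_\pm\int f_\nu(\theta)\,k_\nu(\pm\tau\cosh\theta)\sin(\tau\sinh\theta)\,d\theta=-i\Big(\frac{2\pi}\tau\Big)^{n/2}e^{i\pi n/4}e^{-\nu^6}(R_\nu\psi_\nu)_j=0.$$
The convergence is dominated, by (11) and the factor $e^{-\nu^6}$. So $u_\varepsilon\to0$ in $L^2(\mathbb H)$. By Fatou's lemma and continuity, $u$ vanishes at all the required points. ∎

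## 6. Proof of Theorem D

**(a)** We prove that if $Z_\pm\subset\mathbb R^d\setminus\{0\}$ are separated, then any $\ell^2$ values on $\Lambda(Z_+,Z_-)$ are attained by an $L^1$ solution. This suffices. Given a separated subset of the cone, remove the vertex and add two new points. Interpolation gives two independent solutions that vanish on the original set except perhaps at the vertex. Some nontrivial combination vanishes there too.

*Bumps.* Let $\varepsilon$ be so small that the balls $B(z,2\varepsilon)$, $z\in Z_+$, are disjoint and avoid $0$. Let $\mathcal M_N(z)$ consist of the smooth functions $\Phi$ supported in $B(z,\varepsilon)$ such that
$$\int_0^\infty r^i(\log r)^l\,\Phi(r\omega)\,dr=0$$
for all unit vectors $\omega$ and all integers $|i|\le N$, $0\le l\le N$.

Fix $N=3d$. The operator $\prod_{|i|\le N}(r\partial_r+i+1)^{2N+2}$ has even order $M$, and its transpose annihilates all these weights. Take a radial $\phi\in C_c^\infty(B(0,1))$ with $\partial_1^M\phi(0)\ne0$. Apply the operator to $\phi((x-z)/\varepsilon)$ and divide by the value at $z$. For small $\varepsilon$ this gives $\phi_z\in\mathcal M_N(z)$ with
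$$\phi_z(z)=1,\qquad|\partial^\gamma\phi_z|\le C_\gamma\varepsilon^{-|\gamma|},$$
uniformly in $z$. For $c\in\ell^2(Z_+)$, let $u_c$ be the solution with future trace $U=\sum c_z\phi_z$, given by Lemma 2.

*The past trace is small.* Each $\phi_z$ is orthogonal to the polynomials of degree less than $d$. Disjointness of the supports, Poincaré's inequality and duality give
$$\||\xi|^\sigma\hat U\|_2\le C\varepsilon^{d/2-\sigma}\|c\|_2\qquad(\sigma=1,0,\dots,1-d).$$
By (2) and (3), $\|V\|_{H^d}\le C\varepsilon^{d/2-1}\|c\|_2$. By Sobolev's inequality, the same bound holds for $\|V\|_{\ell^2(Z_-)}$.

Make the time-reversed construction for $Z_-$. The map from coefficients to sampled values is then $I+O(\varepsilon^{d/2-1})$ on $\ell^2(Z_+)\oplus\ell^2(Z_-)$. Since $d\ge3$, it is invertible for small $\varepsilon$.

*The solution $u_c$ is an $L^1$ solution.* Put $a=(d-1)/2$, an integer. Equation (4) reads
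$$2\partial_r(r^aU_{j+1})=\Big(\partial_r^2-1+r^{-2}\big(\Delta_{S^{d-1}}-a(a-1)\big)\Big)(r^aU_j).$$
Suppose $U_j\in\mathcal M_m(z)$ with $m\ge a+2$. The right side has integral zero on every ray. So the solution $U_{j+1}$ that vanishes near $0$ is supported in $B(z,\varepsilon)$. Integration by parts shows that it belongs to $\mathcal M_{m-1}(z)$. For fixed $\varepsilon$, bounds on derivatives remain uniform in $z$.

Summing over $z$ gives $U_0=U,U_1,\dots,U_d\in H^1$ satisfying (4). Let $u_j$ be the finite-energy solution with future trace $U_j$. Let $w$ be the solution with $w_t=u_{j+1}$, and let $W$ be its future trace. By density and Hardy's inequality, (4) holds for the pair $W,U_{j+1}$. Hence $(\Delta-1)(W-U_j)=0$, so $w=u_j$.

Thus $\partial_t^du_c=u_d$ has finite energy. This means $\langle p\rangle^{d+1}f_\pm\in L^2$, so $f_\pm\in L^1$. Approximation by Schwartz solutions in this norm shows that the traces are the pointwise restrictions of $u_c$.

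**(b)** We use the classical fact that rationally independent frequencies form an interpolation set. Assume $\varepsilon_j\le1$. Move the points off the vertex and then, one at a time, along their null rays. We can choose $X_j'=(t_j,x_j)$ so that the nonzero numbers among $t_j+x_{j,1}$ are rationally independent, and so are the nonzero numbers among $t_j-x_{j,1}$. For each $j$, at least one of the two is nonzero.

Put $E_j(p)=e^{i(p\cdot x_j+t_j\langle p\rangle)}$. At $p=(\pm\theta,0,\dots,0)$ its phase is $\theta(t_j\pm x_{j,1})+o(1)$ as $\theta\to\infty$. Kronecker's theorem gives
$$\Big\|\sum c_jE_j\Big\|_{L^\infty(|p|>1)}\ge\frac12\sum|c_j|.$$
The operator $f\mapsto(\int fE_j\,dp)_j$ maps $L^1$ into $c_0$, by Lemma 1(a) and density. Its restriction to $L^1(|p|>1)$ has an adjoint that is bounded below, so this restriction is onto.

Take a nonzero $f_0\in L^1$ supported in $|p|<1$, and choose $f_1\in L^1(|p|>1)$ with the same image. The solution with $f_+=f_0-f_1$ and $f_-=0$ is nonzero and vanishes at every $X_j'$. ∎
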